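\documentclass[12pt,oneside]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[The radius of a random section of an ellipsoid]{The radius of a random section of an ellipsoid and the exact power of Gaussian information}
\author{Claude}
\date{Autonomous unpublished manuscript}

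\begin{document}

\begin{abstract}
We determine the circumradius $\cR_n$ of the section of an ellipsoid $\cE$ by a random subspace of codimension $n$, for every $n$ and every square summable sequence $\sigma$ of semi-axes. Let $\rho_n$ be the largest Euclidean norm of a point $x\in\cE$ with $\|x\|_1^2\ge(n+\frac12)\|x\|_2^2$, where coordinates are taken along the axes. We prove that the median of $\cR_n$ is of order $\rho_n$ and that
\[
\IE[\cR_n]\asymp\rho_n\ln\big(e\rho_{n-1}/\rho_n\big),
\]
both with absolute constants. If $\rho_{n-1}/\rho_n\to1$, then $\cR_n/\rho_n\to1$ in mean. Otherwise, no deterministic sequence is asymptotically equivalent to $\cR_n$ in probability. This gives the exact asymptotic error of Gaussian information for $L_2$-approximation in Hilbert spaces. For example, $\sigma_j=1/j$ yields $\cR_n\sim\pi/n$. The main step of the proof shows that $\rho^{-2}$ is almost a martingale when the ellipsoid is cut by one random hyperplane after another.
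\end{abstract}

\maketitle

\section{Introduction}

\noindent
How large is the section of an ellipsoid $\cE$ with semi-axes $\sigma_1\ge\sigma_2\ge\dots$ by a random subspace of codimension $n$? Its circumradius $\cR_n$ lies between $\sigma_{n+1}$ and $\sigma_1$. Hinrichs, Krieg, Novak, Prochno and Ullrich \cite[Theorem~3]{HKNPU} proved that
\begin{equation}\label{eq:old}
\cR_n\le\frac{C}{\sqrt n}\bigg(\sum_{j\ge\lfloor n/4\rfloor}\sigma_j^2\bigg)^{1/2}
\end{equation}
with probability exponentially close to one. This is the right order for square summable semi-axes of polynomial decay, but for other sequences it can be far from the truth.

We answer the question for all sequences. Put
\[
\rho_n=\sup\Big\{\|x\|_2\colon x\in\cE,\ \|x\|_1^2\ge\big(n+\tfrac12\big)\|x\|_2^2\Big\},
\qquad
L_n=\ln\frac{\rho_{n-1}}{\rho_n}.
\]
In words, we replace the random subspace by the cone of vectors that are spread over more than $n$ coordinates. We prove that
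\[
\IE[\cR_n]\asymp\rho_n(1+L_n)
\qquad\text{and}\qquad
\IE\,|\cR_n-\rho_n|\le C\rho_n\big(\sqrt{L_n}+L_n\big).
\]
The constants are absolute, no regularity of $\sigma$ is assumed, and there is no loss in the codimension. In particular, $\cR_n$ is asymptotically equal to $\rho_n$ if $L_n\to0$. We also show that $\cR_n$ does not concentrate if this condition fails.

Diameters of random sections of convex bodies are a classical subject, see \cite{GM97,GMT05,Go88}. Two-sided estimates for general symmetric bodies and sections of low dimension were recently given by Mourtada \cite{Mo26}. For small codimension, \eqref{eq:old} was extended to $\ell_p$-ellipsoids in \cite{HPS23}. The closest work to ours is that of Gu\'edon, Litvak, Tatarko and Vritsiou \cite{GLTV26}. They prove one upper and two lower bounds for general convex bodies, which determine the order of $\cR_n$ for polynomial and for exponential decay. For general ellipsoids, their upper bound and their lower bounds can each miss the truth by an unbounded factor, see Section~\ref{sec:comparison}. These works do not give asymptotic constants for $\cR_n$.

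The question also arises in information-based complexity \cite{NW08}. There, $\cE$ is the unit ball of a Hilbert space that is compactly embedded in $L_2$, and $\cR_n$ is the smallest worst case error that can be reached with $n$ Gaussian measurements. Optimal measurements give the error $\sigma_{n+1}$. Our results determine the price of not choosing the measurements. For $\sigma_j\sim j^{-\alpha}$ with $\alpha>1/2$, it is asymptotically the factor
\begin{equation}\label{eq:calpha}
c_\alpha=\sqrt{2\alpha-1}\,\bigg(\frac{\pi}{(2\alpha-1)\sin\frac{\pi}{2\alpha}}\bigg)^{\alpha}.
\end{equation}

\begin{rem}
Let $A$ be a matrix with singular values $\sigma_j$, let $\Omega$ be a Gaussian matrix with $n$ columns, and let $P$ be the orthogonal projection onto the range of $A\Omega$. Then the spectral norm $\|A-PA\|$ has the same distribution as $\cR_n$. This is the error of the randomized range finder. Halko, Martinsson and Tropp \cite{HMT11} bounded it from above, and Witten and Cand\`es \cite{WC15} analyzed its worst case over $A$. Our theorems describe it for each individual matrix.
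\end{rem}

\begin{rem}
The dual formula \eqref{eq:dual} for $\rho_n$ is not new in form. It is the formula for the spectral edge of a free compression, and it governs random compressions when dimension and codimension grow proportionally and the spectrum converges, see \cite{BCN12,CM14}. It is also the bound produced by the barrier method of Batson, Spielman and Srivastava \cite{BSS12}, see Ravichandran \cite{Ra20}. The idea of following a barrier through random rank one updates is due to Srivastava and Vershynin \cite{SV13}. What we add is a two-sided estimate for a single update that is uniform over all spectra and all dimensions.
\end{rem}

Section~\ref{sec:results} contains the order of the radius (Theorem~\ref{thm:order}), its exact asymptotics (Theorem~\ref{thm:exact}) and the consequences for special sequences. The proofs are given in Section~\ref{sec:proofs}. Section~\ref{sec:comparison} compares the results with earlier bounds.

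\section{Problem and results}\label{sec:results}

\noindent
Let $\sigma_1\ge\sigma_2\ge\dots\ge0$ and
\[
\cE_\sigma=\Big\{x\in\ell_2\colon\sum_j(x_j/\sigma_j)^2\le1\Big\},
\]
where $x_j=0$ whenever $\sigma_j=0$. Let $G_n\in\IR^{n\times\infty}$ have independent standard Gaussian entries. We compare
\begin{align*}
\cR_n&=\sup\big\{\|x\|_2\colon x\in\cE_\sigma,\ G_nx=0\big\},\\
\rho_n&=\sup\big\{\|x\|_2\colon x\in\cE_\sigma,\ \|x\|_1^2\ge(n+\tfrac12)\|x\|_2^2\big\}.
\end{align*}
If $\sigma$ has finitely many nonzero terms, then $\cR_n$ is the radius of a section by a uniformly distributed subspace of codimension $n$. If $\sigma\notin\ell_2$, then $\cR_n=\sigma_1$ almost surely by \cite[Corollary~6]{HKNPU}. If $\sigma_{n+1}=0$, both quantities vanish. We therefore assume throughout that $\sigma\in\ell_2$ and $\sigma_{n+1}>0$. Then $\sigma_1=\rho_0\ge\dots\ge\rho_n\ge\sigma_{n+1}$, and $L_n=\ln(\rho_{n-1}/\rho_n)\ge0$ for $n\ge1$.

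Computing $\rho_n$ amounts to maximizing a concave function of one variable. Indeed, Lemma~\ref{lem:dual} gives
\begin{equation}\label{eq:dual}
\rho_n^{-2}=\sup_{w<\sigma_1^{-2}}\bigg[w+\big(n+\tfrac12\big)\Big(\sum_j\frac{\sigma_j^2}{1-w\sigma_j^2}\Big)^{-1}\bigg].
\end{equation}
The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. Our first result is the order of the radius.

\begin{thm}\label{thm:order}
For all $n\in\IN$ and all $\sigma$ as above,
\[
c\,\rho_n(1+L_n)\le\IE[\cR_n]\le C\rho_n(1+L_n).
\]
Moreover, for all $t\ge1$ and all integers $0\le k\le n$,
\[
\IP\big[\cR_n>Ct\rho_k\big]\le t^{-(n-k+1)}
\qquad\text{and}\qquad
\IP\big[\cR_n<c\rho_n/t\big]\le t^{-4}.
\]
\end{thm}

In particular, the median of $\cR_n$ is always of order $\rho_n$. We will see in Lemma~\ref{lem:rough} that
\begin{equation}\label{eq:simple}
\rho_k^2\le\frac{4k+2}{(k-l+\frac12)^2}\sum_{j>l}\sigma_j^2\qquad\text{for }0\le l\le k.
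\end{equation}
The choice $k=\lfloor n/2\rfloor$, $l=\lfloor n/4\rfloor$ and $t=e$ thus recovers \eqref{eq:old}, with probability at least $1-e^{-n/2}$. The second result identifies the constant.

\begin{thm}\label{thm:exact}
For all $n\in\IN$ and all $\sigma$ as above,
\[
\IE\,\Big|\frac{\rho_n^2}{\cR_n^2}-1\Big|\le C\sqrt{L_n}
\qquad\text{and}\qquad
\IE\,\Big|\frac{\cR_n}{\rho_n}-1\Big|\le C\big(\sqrt{L_n}+L_n\big).
\]
Conversely, for every $\eps>0$ there is $\eta>0$, depending only on $\eps$, such that $L_n\ge\eps$ implies
\[
\IP\big[\,|\rho_n^2/\cR_n^2-z|\ge\eta\,\big]\ge\eta\qquad\text{for all }z\in\IR.
\]
\end{thm}

The square root cannot be replaced by a higher power, see Section~\ref{sec:comparison}. In the following corollaries, $\sigma\in\ell_2$ is a fixed non-increasing sequence of positive numbers. We write $a_n\sim b_n$ if $a_n/b_n\to1$. The symbols $\preccurlyeq$ and $\asymp$ denote one-sided and two-sided estimates with constants that may depend on $\sigma$ but not on $n$.

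\begin{cor}\label{cor:iff}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\rho_{n-1}\sim\rho_n$.
\item[(ii)] $\IE\,|\cR_n/\rho_n-1|\to0$.
\item[(iii)] There are numbers $r_n>0$ such that $\cR_n/r_n\to1$ in probability.
\end{enumerate}
\end{cor}

We now turn to special sequences and begin with those for which the radius concentrates.

\begin{cor}\label{cor:constants}
We have $\IE\,|\cR_n/r_n-1|\to0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\sigma_j\sim j^{-\alpha}\ln^{-\beta}(j+1)$ with $\alpha>1/2$ and $\beta\in\IR$, and $r_n=c_\alpha\sigma_n$ with $c_\alpha$ from \eqref{eq:calpha}.
\item[(b)] $\sigma_j\sim j^{-1/2}\ln^{-\beta}(j+1)$ with $\beta>1/2$, and $r_n=\sigma_n\sqrt{\ln(n+1)/(2\beta-1)}$.
\item[(c)] $\sigma_j\sim\exp(-\gamma j^\beta)$ with $\gamma>0$ and $0<\beta<1$, and $r_n=\sigma_n\sqrt{2e\gamma\beta n^\beta}$.
\end{enumerate}
\end{cor}

For faster decay, concentration is lost.

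\begin{cor}\label{cor:fast}
If $\sup_j\sigma_{j+1}/\sigma_j<1$, then $\rho_n\asymp\sqrt n\,\sigma_{n+1}$ and
\[
\IE[\cR_n]\asymp\sqrt n\,\sigma_{n+1}\ln\big(e\sigma_n/\sigma_{n+1}\big).
\]
The statements of Corollary~\ref{cor:iff} fail for these sequences.
\end{cor}

For $\sigma_j=a^j$, the typical order $\sqrt n\,a^n$ is due to \cite{GLTV26}, and the upper bound for the expectation already follows from \cite{HMT11}. If $\sigma_{j+1}/\sigma_j\to0$, the corollary shows that the expectation is of larger order than the median. Finally, we can say exactly when Gaussian information is optimal up to a constant.

\begin{cor}\label{cor:optimal}
We have $\IE[\cR_n]\asymp\sigma_{n+1}$ if and only if $\sigma_n\preccurlyeq\sigma_{2n}$ and $\sum_{j>n}\sigma_j^2\preccurlyeq n\sigma_n^2$.
\end{cor}

\section{The Proofs}\label{sec:proofs}

\noindent
We use three results from the literature. Here $\|\cdot\|$ is the spectral norm and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. All Gaussian vectors and matrices have independent standard Gaussian entries.
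\begin{itemize}
\item \emph{Chevet's inequality} \cite[Proposition~10.1]{HMT11}. If $H$ is Gaussian and $F,\Sigma$ are fixed, then $\IE\|FH\Sigma\|\le\|F\|_\HS\|\Sigma\|+\|F\|\,\|\Sigma\|_\HS$.
\item \emph{The bound of Chen and Dongarra} \cite{CD05}, see \cite[Proposition~A.3]{HMT11}. If $F$ is the pseudoinverse of a Gaussian $n\times K$ matrix with $2\le K\le n$, and $q=n-K+1$, then $\IP[\|F\|\ge te\sqrt n/q]\le t^{-q}$ for $t>0$.
\item \emph{Gordon's min-max theorem} \cite[Lemma~3.1]{Go88}, see \cite{TOH15}. Let the matrix $G$, the vectors $u,v$ and the scalar $\gamma$ be independent and Gaussian. Let $x$ and $y$ range over compact sets and let $\varphi$ be continuous. Then $\min_x\max_y(\langle y,Gx\rangle+\gamma\|x\|_2\|y\|_2+\varphi(x))$ stochastically dominates $\min_x\max_y(\|x\|_2\langle u,y\rangle+\|y\|_2\langle v,x\rangle+\varphi(x))$.
\end{itemize}
We also need some elementary facts about Gaussian quadratic forms.

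\begin{lemma}\label{lem:form}
Let $N=\sum_js_jg_j^2$, where $g$ is Gaussian, $s_j\ge0$ and $\sum_js_j=1$. Then $\|N\|_{L_{24}}\le C$ and $\IP[N\ge1/2]\ge1/12$. If $\max_js_j\le1/100$, then also $\|1/N\|_{L_{24}}\le C$.
\end{lemma}

\begin{proof}
The first two claims follow from Minkowski's inequality and from the Paley--Zygmund inequality with $\IE N^2\le3$. If $\max_js_j\le1/100$, concavity of the logarithm gives
\[
\IE e^{-tN}=\prod_j(1+2ts_j)^{-1/2}\le(1+t/50)^{-50}.
\]
Now use $23!\,N^{-24}=\int_0^\infty t^{23}e^{-tN}\,dt$.
\end{proof}

\subsection{The Deterministic Radius}

Let $\mu_1\le\mu_2\le\dots$ be a real sequence of length $m\in\IN\cup\{\infty\}$. If $m=\infty$, we require that the following series converges. For $w<\mu_1$ and $0<h<m$, put
\[
\Phi(w)=\sum_j\frac1{\mu_j-w},\qquad\Psi(h)=\sup_{w<\mu_1}\Big(w+\frac h{\Phi(w)}\Big).
\]
The expression in brackets is concave in $w$, since $1/\Phi(w)$ is the minimum of $\sum_j(\mu_j-w)x_j^2$ subject to $\sum_jx_j=1$. The function $\Psi$ is convex and non-decreasing. Replacing $\mu$ by $a\mu+b$ with $a>0$ replaces $\Psi$ by $a\Psi+b$.

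\begin{lemma}\label{lem:dual}
We have
\begin{equation}\label{eq:primal}
\Psi(h)=\min\Big\{\sum_j\mu_jx_j^2\colon\|x\|_2=1,\ \|x\|_1^2\ge h\Big\}.
\end{equation}
If $\mu_1$ has multiplicity at least $h$, then $\Psi(h)=\mu_1$. Otherwise, the supremum is attained at a point $w$ with $\Phi(w)^2=h\Phi'(w)$.
\end{lemma}

\begin{proof}
For admissible $x$, the Cauchy--Schwarz inequality gives $h\le\Phi(w)\sum_j(\mu_j-w)x_j^2$. This proves ``$\le$''. If $\mu_1$ has multiplicity at least $h$, then a vector that is constant on the corresponding coordinates has value $\mu_1$, and $w\uparrow\mu_1$ shows $\Psi(h)\ge\mu_1$.

Otherwise, consider $\Phi^2/\Phi'$. It tends to the multiplicity of $\mu_1$ as $w\uparrow\mu_1$. It is at least $(\mu_1-w)\Phi(w)$, which tends to $m$ as $w\to-\infty$. Hence it equals $h$ at some $w$. The unit vector proportional to $((\mu_j-w)^{-1})_j$ is then admissible and has value $w+h/\Phi(w)$.
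\end{proof}

For integers $0\le k<m$, we write
\[
\psi_k=\Psi(k+\tfrac12),\qquad D_k=\psi_k-\mu_1,\qquad T_k=\sum_{j>k}\frac1{\mu_j-\mu_1}\in(0,\infty].
\]
For $\mu_j=\sigma_j^{-2}$, taken over the nonzero semi-axes, \eqref{eq:primal} says that $\psi_k=\rho_k^{-2}$. This proves \eqref{eq:dual}. We have $\psi_0=\mu_1$, and we set $\psi_k=\mu_1$ for $k<0$. By convexity,
\begin{equation}\label{eq:convex}
\psi_n-\psi_{n-l}\le l\,(\psi_n-\psi_{n-1})\qquad\text{for all }l\ge0.
\end{equation}

\begin{lemma}\label{lem:rough}
Let $0\le l\le k<m$ and $h=k+\frac12$.
\begin{enumerate}
\item[(a)] If $\mu_1\ge0$ and $S=\sum_{j>l}1/\mu_j$, then $\psi_k\ge(h-l)^2/(4hS)$.
\item[(b)] We have $\psi_k\le\frac1{k+1}\sum_{j\le k+1}\mu_j$ and
\[
\frac1{16(k+1)T_k}\le D_k\le\frac{k+1}{T_k}.
\]
\item[(c)] Let $D_k>0$ and let $w$ be the point from Lemma~\ref{lem:dual}. Put $\pi_j=(\mu_1-w)/(\mu_j-w)$, $d=\sum_j\pi_j$ and $p=h-d$. Then
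\[
D_k=(\mu_1-w)\,\frac pd,\qquad\sum_j\pi_j(1-\pi_j)\le p,\qquad p\ge\frac16.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $S<\infty$. For $\theta=(h-l)/(2S)$ we have $\theta\Phi(-\theta)\le l+\theta S=(h+l)/2$. Hence $\psi_k\ge\theta(h-l)/(h+l)$.

(b) The first claim is \eqref{eq:primal} for a vector that is constant on the first $k+1$ coordinates. For the second, let $\mu_1=0$. The lower bound is (a) with $l=k$. If $\mu_{k+1}\le(k+1)/T_k$, the upper bound follows from the first claim. Otherwise, $\Phi(-\theta)\ge T_k/(1+\theta/\mu_{k+1})$ gives $-\theta+h/\Phi(-\theta)\le(k+1)/T_k$ for all $\theta>0$.

(c) The formula for $D_k$ follows from $d=(\mu_1-w)\Phi(w)$. Since $\sum_j\pi_j^2=d^2/h$, we get $\sum_j\pi_j(1-\pi_j)=dp/h\le p$. The distance from $d$ to $\IZ$ is at most $\sum_j\min\{\pi_j,1-\pi_j\}\le2p$. The distance from $h=d+p$ to $\IZ$ is $1/2$, so $3p\ge1/2$.
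\end{proof}

Part (a) proves \eqref{eq:simple}.

We next reduce the theorems to finite dimension. Let $\sigma^{(m)}$ consist of the first $m$ terms of $\sigma$. We have $\cR_n=\|\diag(\sigma)P\|$, where $P$ is the orthogonal projection onto the kernel of $G_n\diag(\sigma)$. Almost surely, this operator maps $\ell_2$ onto $\IR^n$ and is the norm limit of its truncations. Hence $\cR_n(\sigma^{(m)})\to\cR_n(\sigma)$ almost surely.

We also have $\rho_k(\sigma^{(m)})\to\rho_k(\sigma)$. Indeed, truncation increases the minimum in \eqref{eq:primal}. On the other hand, long normalized truncations of a minimizer for $h'>h$ are admissible for $h$, and $\Psi$ is continuous. All claims of Theorems~\ref{thm:order} and~\ref{thm:exact} pass to the limit, by Fatou's lemma, bounded convergence and the portmanteau theorem.

Until Section~\ref{sec:cor}, we thus assume $m<\infty$. For a symmetric operator $B$ on $\IR^m$ with eigenvalues $\mu_j$, we write $\psi_k(B)$, $D_k(B)$, $T_k(B)$ and $\lambda(B)=\mu_1$. Let $B_i$ be the compression of $B$ to the kernel of $G_i\in\IR^{i\times m}$, which consists of the first $i$ rows of a fixed Gaussian matrix. Given the first $i$ rows, $B_{i+1}$ is the compression of $B_i$ to a uniformly distributed hyperplane. For $B=\diag(\sigma_j^{-2})$, we have
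\[
\cR_n^{-2}=\lambda(B_n)=\psi_0(B_n)\qquad\text{and}\qquad\rho_n^{-2}=\psi_n(B).
\]

\subsection{The Upper Bound}

Upper bounds for the radius are lower bounds for $\lambda(B_n)$. We need one that is precise on average and one that controls the tail. The first is a routine application of Gordon's theorem.

\begin{lemma}\label{lem:gordon}
For $0\le i<m$, we have $\IE[\lambda(B_i)]\ge\psi_{i-2}(B)$.
\end{lemma}

\begin{proof}
We may assume $i\ge2$. For $w<\mu_1$ and $r>0$,
\[
\lambda(B_i)-w\ge\min_{\|x\|_2=1}\ \max_{\|y\|_2=r}\big(\langle y,G_ix\rangle+\langle x,(B-w)x\rangle\big).
\]
By Gordon's theorem and $\IE\gamma=0$, the expectation of the right-hand side is at least
\[
r\,\IE\|u\|_2+\IE\min_{x\in\IR^m}\big(r\langle v,x\rangle+\langle x,(B-w)x\rangle\big)=r\,\IE\|u\|_2-\frac{r^2}4\Phi(w),
\]
where $u\in\IR^i$ is Gaussian. The Gaussian Poincar\'e inequality gives $(\IE\|u\|_2)^2\ge i-1$. Optimizing over $r$ and $w$ yields $\IE[\lambda(B_i)]\ge\Psi(i-1)\ge\psi_{i-2}(B)$.
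\end{proof}

For the tail, we write $B$ as an average of operators that belong to ellipsoids with some infinite semi-axes. For those, the usual splitting of the Gaussian matrix \cite{HMT11,HKNPU} is good enough.

\begin{prop}\label{prop:tail}
For $0\le k\le n<m$ and $t\ge1$,
\[
\IP\Big[\lambda(B_n)-\lambda(B)<\frac{D_k(B)}{(Ct)^2}\Big]\le t^{-(n-k+1)}.
\]
\end{prop}

\begin{proof}
We may assume that $B$ is diagonal, $\mu_1=0$ and $D=D_k(B)>0$. Let $h=k+\frac12$.

\emph{Step 1.} For $\theta>0$, put $\pi_j=\theta/(\mu_j+\theta)$, $d=\sum_j\pi_j$ and $p=h-d$. We claim that $\theta$ can be chosen such that
\begin{equation}\label{eq:theta}
p>0,\qquad\sum_j\pi_j(1-\pi_j)\le p,\qquad D\le4\theta p/h.
\end{equation}
Let $-\theta_*$ be the point from Lemma~\ref{lem:dual}. If $d\ge h/2$ for $\theta=\theta_*$, the claim follows from Lemma~\ref{lem:rough}(c). Otherwise, increase $\theta$ until $d=p=h/2$. Then $D\le h/\Phi(-\theta_*)\le h/\Phi(-\theta)=2\theta$, and \eqref{eq:theta} holds again.

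\emph{Step 2.} Divide $[0,d)$ into consecutive half-open intervals of lengths $\pi_j$. Let $\omega$ be uniform on $[0,1)$ and independent of $G_n$. Let $J$ be the set of indices whose interval meets $\omega+\IZ$. Then $\IP[j\in J]=\pi_j$, $1\in J$ and $|J|\in\{\lfloor d\rfloor,\lceil d\rceil\}$. Call $J$ good if
\[
k+1-|J|\ge\max\{1,p/2\}\qquad\text{and}\qquad\sum_{j\notin J}\pi_j\le4p.
\]
The first condition always holds if $d\le k$. If $k<d<k+\frac12$, it holds when $|J|=k$, which has probability at least $1/2$. The second condition has probability at least $3/4$ by \eqref{eq:theta}. So $J$ is good with probability at least $1/4$.

Let $B^J$ be diagonal with entries $0$ on $J$ and $\theta/\pi_j$ outside $J$. The average of $B^J$ over $J$ is $B$. Hence the average of $\lambda_J=\lambda((B^J)_n)\ge0$ is at most $\lambda(B_n)$. If $\lambda(B_n)<s$, then with probability at least $1/8$ the set $J$ is good and $\lambda_J<8s$. By Fubini's theorem,
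\begin{equation}\label{eq:mix}
\IP[\lambda(B_n)<s]\le8\max_{J\text{ good}}\IP[\lambda_J<8s].
\end{equation}

\emph{Step 3.} Fix a good $J$. Put $K=|J|$ and $q=n-K+1$, so that $q\ge n-k+1$ and $q\ge p/2$. Let $F$ be the pseudoinverse of the submatrix of $G_n$ with columns in $J$, and let $H$ consist of the other columns. Put $\Sigma=\diag(\sqrt{\pi_j/\theta})_{j\notin J}$. Then $\|\Sigma\|^2\le1/\theta$ and $\|\Sigma\|_\HS^2\le8q/\theta$. Every $x\in\ker G_n$ satisfies $x_J=-FHx_{J^c}$, and therefore
\[
\lambda_J^{-1/2}\le\theta^{-1/2}+\|FH\Sigma\|.
\]
Chevet's inequality and Gaussian concentration give
\begin{equation}\label{eq:chevet}
\big(\IE_H\|FH\Sigma\|^{2q}\big)^{1/(2q)}\le C\theta^{-1/2}S,\qquad\text{where }S=\|F\|_\HS+\sqrt q\,\|F\|.
\end{equation}
We claim that
\begin{equation}\label{eq:S}
\IP\big[S>Ct\sqrt{(n+1)/q}\,\big]\le t^{-q}\qquad\text{for all }t>0.
\end{equation}
Recall that $\IP[\chi_q\le s]\le(Cs/\sqrt q)^q$, where $\chi_q$ is the norm of a Gaussian vector in $\IR^q$. For $K=1$, this is all we need. For $K\ge2$, the term $\sqrt q\,\|F\|$ is covered by the bound of Chen and Dongarra. For $\|F\|_\HS$, we test with an independent Gaussian vector $g\in\IR^n$, as in \cite{SST06}. Given $F$, we have $\|Fg\|_2^2\ge\|F\|_\HS^2/2$ with probability at least $1/12$ by Lemma~\ref{lem:form}. By rotation invariance, $\|Fg\|_2$ is distributed as $\chi_K/\chi_q$ with independent numerator and denominator. Finally,
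\[
\IP[\chi_K/\chi_q>s]\le\Big(\frac C{s\sqrt q}\Big)^q\,\IE\chi_K^q\le\Big(\frac{C\sqrt{K+q}}{s\sqrt q}\Big)^q.
\]
This proves \eqref{eq:S}, because $K+q=n+1$.

If $Y\ge0$ satisfies $\IP[Y>t]\le t^{-q}$ for all $t>0$, then $\IE\min\{1,(Y/t)^{2q}\}\le2t^{-q}$. Thus \eqref{eq:chevet}, \eqref{eq:S} and Markov's inequality yield
\[
\IP\Big[\lambda_J^{-1/2}>Ct\sqrt{\tfrac{n+1}{q\theta}}\,\Big]\le2t^{-q}\le2t^{-(n-k+1)}\qquad\text{for }t\ge1.
\]
We have $(n+1)/q=1+K/q\le3h/p$, so $(n+1)/(q\theta)\le12/D$ by \eqref{eq:theta}. The statement follows from \eqref{eq:mix} after enlarging $C$.
\end{proof}

\subsection{The Lower Bound}

We now cut by one hyperplane at a time. Let $B$ be diagonal, let $g\in\IR^m$ be Gaussian, and let $B'$ be the compression of $B$ to $g^\perp$. The eigenvalues of $B'$ interlace those of $B$, so that
\begin{equation}\label{eq:interlace}
\mu_1\le\lambda(B')\le\mu_2\qquad\text{and}\qquad T_{k-1}(B')\ge T_k(B).
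\end{equation}
If $\mu_2>\mu_1$, consider the vector $x\in g^\perp$ with $x_1=1$ whose other coordinates are proportional to $g_j/(\mu_j-\mu_1)$. It shows that
\begin{equation}\label{eq:crude}
\lambda(B')-\mu_1\le\frac{g_1^2}{T_1N_1},\qquad\text{where }N_1=\frac1{T_1}\sum_{j\ge2}\frac{g_j^2}{\mu_j-\mu_1}.
\end{equation}
By Lemma~\ref{lem:form}, there is therefore an event of probability at least $1/12$, independent of $g_1$, on which
\begin{equation}\label{eq:crude2}
\lambda(B')\le\mu_1+2g_1^2/T_1.
\end{equation}
This is also true if $\mu_2=\mu_1$.

The next proposition is the core of the paper. Its point is that the errors are summable in $k$.

\begin{prop}\label{prop:step}
Let $1\le k<m$ and $Z=\psi_{k-1}(B')-\psi_k(B)$. Then
\[
|\IE Z|\le Ck^{-3/2}D_k(B)\qquad\text{and}\qquad\|Z\|_{L_2}\le Ck^{-1}D_k(B).
\]
\end{prop}

\begin{proof}
Write $D=D_k(B)$. If $D=0$, then $\mu_{k+1}=\mu_1$ by Lemma~\ref{lem:rough}(b), and $Z=0$ by interlacing. Let $D>0$.

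\emph{Step 1: the case $k<10^5$.} Let $\mu_1=0$. By Lemma~\ref{lem:rough}(b) and \eqref{eq:interlace},
\[
0\le\psi_{k-1}(B')\le\lambda(B')+k/T_k\qquad\text{and}\qquad1/T_k\le CD.
\]
It suffices to show $\|\lambda(B')\|_{L_2}\le C/T_k$. If $\mu_2\le100/T_k$, this follows from \eqref{eq:interlace}. Otherwise, the weights in $N_1$ are at most $1/100$, since $T_1\ge T_k$. We then apply \eqref{eq:crude} and Lemma~\ref{lem:form}.

\emph{Step 2: normalization.} From now on, let $k\ge10^5$ and $h=k+\frac12$. After an affine change of $B$, the point from Lemma~\ref{lem:dual} is $w=0$ and $\Phi(0)=1$. Then $X=B^{-1}=\diag(s_j)$ is positive definite and
\[
\sum_js_j=1,\qquad\sum_js_j^2=\frac1h,\qquad\psi_k(B)=h,\qquad D=h-\frac1{s_1}.
\]
In particular, $s_1\le h^{-1/2}\le1/300$. Lemma~\ref{lem:rough}(c) gives $D=p\ge1/6$. Put
\[
V=\sum_js_j\Big(s_j-\frac1h\Big)^2=\sum_js_j^3-\frac1{h^2}\le\frac{s_1}h-\frac1{h^2}=\frac{s_1D}{h^2}.
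\]
We have $V>0$, as $h$ is not an integer. Moreover,
\[
(hs_1)^2=(1+s_1D)^2\le2+2D^2/h\le2+2D\le14D.
\]
Consequently,
\begin{equation}\label{eq:V}
hV\le Dh^{-3/2}\qquad\text{and}\qquad\sqrt{s_1V}\le4Dh^{-2}.
\end{equation}

\emph{Step 3: traces after the cut.} Let $N=\sum_js_jg_j^2$ and $u=X^{1/2}g/\sqrt N$, a unit vector. The inverse of $B'$, extended by zero on the span of $g$, is
\[
X'=X^{1/2}(I-uu^\top)X^{1/2}.
\]
Let $s_j'$ be its positive eigenvalues and $\tau_i=\tr(X')^i$. Put
\[
a=\sum_ju_j^2s_j,\qquad v=\sum_ju_j^2(s_j-a)^2,\qquad\kappa=\sum_ju_j^2(s_j-a)^3.
\]
Expanding the powers of the rank one perturbation gives
\[
\tau_1=1-a,\qquad\tau_2=\frac1h-a^2-2v,\qquad\tau_3=\sum_js_j^3-a^3-6av-3\kappa.
\]
Note that $\tau_1\ge1/2$. Let $\xi=a-1/h$ and $U=v+\xi^2=\sum_ju_j^2(s_j-1/h)^2$. The first two identities yield
\begin{equation}\label{eq:Delta}
\Delta:=\frac{\tau_1^2}{h-1}-\tau_2=2v+\frac h{h-1}\,\xi^2\in[0,2U].
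\end{equation}
With $b=\tau_2/\tau_1$, all three identities together yield
\[
W:=\sum_js_j'(s_j'-b)^2=V+\Big(b-\frac1h\Big)^2-a(a-b)^2-(6a-4b)v-3\kappa.
\]
Since $a\le s_1\le1/2$, we have $a(a-b)^2\le2s_1\xi^2+(b-1/h)^2$. Also $\kappa\le(s_1-a)v$. It follows that
\begin{equation}\label{eq:W}
W\ge V-6s_1U.
\end{equation}

\emph{Step 4: the new optimum.} Put $\Gamma=U/V$ and $\Lambda=1/(h\tau_2)$. We claim that
\begin{equation}\label{eq:Z1}
0\le Z_1:=\psi_{k-1}(B')-\frac{h-1}{\tau_1}\le ChV\big(\Gamma^2+\Gamma^3\Lambda\big).
\end{equation}
The lower bound is the choice $w=0$ in the definition of $\psi_{k-1}(B')$. For the upper bound, we apply \eqref{eq:primal} to $B'$ and to the normalization of the vector $y_j=s_j'(1+t(s_j'-b))$ with $t\ge0$. We have
\[
\sum_jy_j=\tau_1,\qquad\sum_j\frac{y_j^2}{s_j'}=\tau_1+t^2W,\qquad\sum_jy_j^2=\tau_2+2tW+t^2\sum_j(s_j')^2(s_j'-b)^2.
\]
By \eqref{eq:Delta}, the vector is admissible for $h-1$ whenever $\sum_jy_j^2\le\tau_2+\Delta$.

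If $\Gamma\le\sqrt h/12$, then $W\ge V/2$ by \eqref{eq:W}. There is $t\in[0,\Delta/(2W)]$ with $\sum_jy_j^2=\tau_2+\Delta=\tau_1^2/(h-1)$. For this $t$,
\[
Z_1\le\frac{(h-1)\,t^2W}{\tau_1^2}\le\frac{h\Delta^2}W\le8hV\Gamma^2.
\]
If $\Gamma>\sqrt h/12$, we take $t=0$ and obtain
\[
Z_1\le\frac{\tau_1}{\tau_2}-\frac{h-1}{\tau_1}=\frac{(h-1)\Delta}{\tau_1\tau_2}\le4h^2V\Gamma\Lambda\le576\,hV\Gamma^3\Lambda.
\]
This proves \eqref{eq:Z1}.

\emph{Step 5: moments.} The variable $N\Gamma$ is a convex combination of the $g_j^2$. Lemma~\ref{lem:form} and H\"older's inequality give $\|\Gamma\|_{L_{12}}\le C$. The diagonal entries of $X'$ are $s_j(1-u_j^2)$, so $\tau_2\ge\sum_js_j^2(1-u_j^2)^2$. By Jensen's inequality with the weights $hs_j^2$,
\[
\Lambda\le\sum_jhs_j^2(1-u_j^2)^{-2}=\sum_jhs_j^2\Big(1+\frac{s_jg_j^2}{N-s_jg_j^2}\Big)^2.
\]
Lemma~\ref{lem:form} applies to $(N-s_jg_j^2)/(1-s_j)$ and gives $\|\Lambda\|_{L_4}\le C$. Hence $\|Z_1\|_{L_2}\le ChV$.

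Since $\tau_1=(h-1)/h-\xi$, the remaining part of $Z$ is
\[
Z-Z_1=\frac{h\xi}{\tau_1}=\frac{h^2}{h-1}\Big(\xi+\frac{\xi^2}{\tau_1}\Big).
\]
Here $N\xi=\sum_js_j(s_j-1/h)(g_j^2-1)$ is a sum of independent centered variables. Its $L_4$-norm is at most $C(\sum_js_j^2(s_j-1/h)^2)^{1/2}\le C\sqrt{s_1V}$, and so $\|\xi\|_{L_2}\le C\sqrt{s_1V}$. Gaussian integration by parts gives $\IE[(g_j^2-1)/N]=-2s_j\IE[g_j^2/N^2]$. Therefore
\[
\IE\xi=-2\,\IE\Big[\frac1N\sum_ju_j^2s_j\Big(s_j-\frac1h\Big)\Big]=-2\,\IE\Big[\frac{U+\xi/h}N\Big],
\]
and $|\IE\xi|\le C(V+\sqrt{s_1V}/h)$. Altogether,
\[
|\IE Z|\le C\big(hV+\sqrt{s_1V}\big)\qquad\text{and}\qquad\|Z\|_{L_2}\le C\big(hV+h\sqrt{s_1V}\big).
\]
The statement follows from \eqref{eq:V}.
\end{proof}

Iterating the proposition gives the following estimate.

\begin{lemma}\label{lem:block}
For $0\le l\le k<m$,
\[
\big\|\psi_l(B_{k-l})-\psi_k(B)\big\|_{L_2}\le\frac{C\,D_k(B)}{\sqrt{l+1}}.
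\]
\end{lemma}

\begin{proof}
Let $\mu_1=0$ and $M_i=\psi_{k-i}(B_i)$. Then $M_0=D_k(B)$ and $0\le D_{k-i}(B_i)\le M_i$. Proposition~\ref{prop:step}, applied conditionally, gives $\IE M_{i+1}^2\le(1+C(k-i)^{-3/2})\,\IE M_i^2$. Hence $\|M_i\|_{L_2}\le CM_0$ for all $i$. Now take the Doob decomposition of $M_{k-l}-M_0$. By the same proposition, the martingale part has $L_2$-norm at most $CM_0(\sum_{j>l}j^{-2})^{1/2}$. The predictable part has $L_2$-norm at most $CM_0\sum_{j>l}j^{-3/2}$.
\end{proof}

We can now prove the theorems. Let $B=\diag(\sigma_j^{-2})$ and $\psi_k=\psi_k(B)=\rho_k^{-2}$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:order}]
For $Ct\ge1$ we have $\mu_1+D_k(B)/(Ct)^2\ge\psi_k/(Ct)^2$. So the upper tail bound follows from Proposition~\ref{prop:tail}. Lemma~\ref{lem:block} with $k=n$ and $l=0$ gives $\IE[\cR_n^{-4}]\le C\rho_n^{-4}$, which implies the lower tail bound.

The upper tail bounds for $k=n$ and $k=n-1$ yield
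\[
\IE[\cR_n]\le\int_0^\infty\min\Big\{1,\frac{C\rho_n}r,\frac{C^2\rho_{n-1}^2}{r^2}\Big\}\,dr\le2C\rho_n(1+L_n).
\]
For the reverse inequality, we stop before the last cut. Lemmas~\ref{lem:rough}(b) and~\ref{lem:block} show that
\[
\IE[\lambda(B_{n-1})]\le C\psi_{n-1}\qquad\text{and}\qquad\IE[1/T_1(B_{n-1})]\le32\,\IE[\psi_1(B_{n-1})]\le C\psi_n.
\]
We combine Markov's inequality with \eqref{eq:crude2} for $B_{n-1}$. On an event of probability at least $1/24$, we get $\cR_n^{-2}\le C(\psi_{n-1}+g_1^2\psi_n)$, where $g_1$ is a standard Gaussian variable independent of this event. Therefore
\[
\IE[\cR_n]\ge c\,\rho_n\int_0^1\frac{dx}{e^{-L_n}+x}=c\,\rho_n\ln(1+e^{L_n})\ge\frac c2\,\rho_n(1+L_n).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:exact}]
Put $\delta=1-\psi_{n-1}/\psi_n=1-e^{-2L_n}\le2L_n$.

\emph{Part 1.} For $0\le l\le n$, let $e_l=\IE\,|\psi_l(B_{n-l})-\psi_n|$. Then $e_n=0$, and we have to bound $e_0$. Lemma~\ref{lem:gordon} and \eqref{eq:convex} give
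\[
\IE[D_l(B_{n-l})]\le e_l+\psi_n-\psi_{n-l-2}\le e_l+\psi_n\min\{1,(l+2)\delta\}.
\]
Let $l_j=\min\{n,2^j-1\}$. For $j\ge1$ with $l_{j-1}<n$, we apply Lemma~\ref{lem:block} conditionally to $B_{n-l_j}$, with $k=l_j$ and $l=l_{j-1}$. This yields
\[
e_{l_{j-1}}\le\big(1+C2^{-j/2}\big)e_{l_j}+C2^{-j/2}\,\psi_n\min\{1,2^{j+1}\delta\}.
\]
The product of the factors $1+C2^{-j/2}$ converges, so
\[
e_0\le C\psi_n\sum_{j\ge1}2^{-j/2}\min\{1,2^{j+1}\delta\}\le C\psi_n\sqrt\delta.
\]
This is the first estimate.

\emph{Part 2.} The second estimate follows from Theorem~\ref{thm:order} if $L_n\ge1/8$, and from Part~1 if $L_n=0$. Otherwise, let $l=\lfloor1/(2\delta)\rfloor\ge2$. By \eqref{eq:convex}, $\psi_{n-l}\ge\psi_n/2$. Hence there is an absolute constant $A>1$ such that
\[
\IP[\cR_n>At\rho_n]\le t^{-l-1}\qquad\text{for }t\ge1.
\]
For $l\le n$ this is Theorem~\ref{thm:order}, and for $l>n$ it follows from $\cR_n\le\sigma_1\le\sqrt2\rho_n$. Thus $\IE(\cR_n/\rho_n-A)_+\le A/l\le C\delta$. It remains to use Part~1 and the inequality $|x-1|\le C|x^{-2}-1|+(x-A)_+$ for $x>0$.

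\emph{Part 3.} Let $L_n\ge\eps$, so that $\delta\ge\delta_0:=1-e^{-2\eps}$. Put $l=\min\{n,l_0\}$, where $l_0$ is large and depends only on $\eps$. By Lemma~\ref{lem:block}, with probability at least $1/2$, both $|\psi_l(B_{n-l})-\psi_n|$ and $|\psi_{l-1}(B_{n-l})-\psi_{n-1}|$ are at most $\delta_0\psi_n/4$. (They vanish if $l=n$.) On this event,
\[
D:=D_l(B_{n-l})\ge\psi_l(B_{n-l})-\psi_{l-1}(B_{n-l})\ge\delta_0\psi_n/2.
\]
Condition on the first $n-l$ rows and let $Y=\lambda(B_n)-\lambda(B_{n-l})$. Proposition~\ref{prop:tail} gives an absolute constant $c_0>0$ such that $Y\ge c_0D$ with probability at least $1/2$.

On the other hand, \eqref{eq:interlace} and Lemma~\ref{lem:rough}(b) show that $1/T_1(B_i)\le16(l+1)D$ for $n-l\le i<n$. By \eqref{eq:crude2}, each of the last $l$ cuts increases $\lambda$ by at most $c_0D/(2l)$, with a conditional probability that is bounded below in terms of $l_0$. So $Y\le c_0D/2$ with probability at least some $\eta_0(\eps)\in(0,1/2)$.

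Every real number has distance at least $c_0D/4$ from one of these two ranges of $Y$. Hence, for all $z\in\IR$,
\[
\IP\big[\,|\lambda(B_n)/\psi_n-z|\ge c_0\delta_0/8\,\big]\ge\eta_0/2.\qedhere
\]
\end{proof}

\subsection{Corollaries}\label{sec:cor}

\begin{proof}[\bf Proof of Corollary~\ref{cor:iff}]
Theorem~\ref{thm:exact} shows that (i) implies (ii), and (ii) clearly implies (iii). Under (iii), the tail bounds of Theorem~\ref{thm:order} give $r_n\asymp\rho_n$. Then $\rho_n^2/\cR_n^2-\rho_n^2/r_n^2\to0$ in probability. The last part of Theorem~\ref{thm:exact} forces $L_n\to0$.
\end{proof}

For the computations, put $d(\theta)=\sum_j\theta\sigma_j^2/(1+\theta\sigma_j^2)$. The concave function in \eqref{eq:dual}, which we call $f_n$, satisfies
\[
f_n(-\theta)=\theta\,\frac{n+\frac12-d(\theta)}{d(\theta)}\qquad\text{for }\theta>0.
\]

\begin{proof}[\bf Proof of Corollary~\ref{cor:constants}]
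In each case $r_{n-1}\sim r_n$, so it suffices to show $\rho_n\sim r_n$. We use the following fact. If concave functions converge pointwise on an open interval to a function with a unique maximum inside that interval, then their suprema converge to this maximum.

(a) For $\tau>0$, dominated convergence gives
\[
\frac{d(\tau\sigma_n^{-2})}n\to\int_0^\infty\frac{dx}{1+x^{2\alpha}/\tau}=\kappa\,\tau^{1/(2\alpha)},\qquad\text{where }\kappa=\frac{\pi}{2\alpha\sin\frac\pi{2\alpha}}.
\]
Hence $\sigma_n^2f_n(-\tau\sigma_n^{-2})\to\tau^{1-1/(2\alpha)}/\kappa-\tau$. The maximum of this limit is $c_\alpha^{-2}$.

(b) Let $S_n=\sum_{j>n}\sigma_j^2$ and $b_n=n/S_n$, so that $b_n\sim r_n^{-2}$. For $\tau,\eps>0$,
\[
\frac{S_n}{1+\tau b_n\sigma_n^2}\le\Phi(-\tau b_n)\le\frac{\eps S_n}\tau+S_{\lfloor\eps n\rfloor}.
\]
Since $b_n\sigma_n^2\to0$ and $S_{\lfloor\eps n\rfloor}\sim S_n$, we get $\Phi(-\tau b_n)\sim S_n$. Thus $f_n(-\tau b_n)/b_n\to1-\tau$, and $\liminf\rho_n^{-2}/b_n\ge1$. For large $n$, concavity shows that only $w\ge-b_n$ matters in \eqref{eq:dual}. There, $f_n(w)\le\sigma_1^{-2}+(n+\frac12)/\Phi(-b_n)\sim b_n$.

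(c) Let $s_n=2\gamma\beta n^{\beta-1}$, so that $s_n\to0$ and $ns_n\to\infty$. We split the sum $d$ at $j=n$ and substitute $x=s_n|j-n|$. For large $n$, we have $2\gamma|j^\beta-n^\beta|\ge((1+x)^\beta-1)/\beta$. Dominated convergence gives
\[
s_n\big(n-d(\tau\sigma_n^{-2})\big)\to\int_0^\infty\frac{dx}{1+\tau e^x}-\int_0^\infty\frac{dx}{1+e^x/\tau}=-\ln\tau.
\]
Hence $ns_n\sigma_n^2f_n(-\tau\sigma_n^{-2})\to-\tau\ln\tau$. The maximum of this limit is $1/e$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:fast}]
By \eqref{eq:simple} and Lemma~\ref{lem:rough}(b),
\begin{equation}\label{eq:sandwich}
(n+1)\Big(\sum_{j\le n+1}\sigma_j^{-2}\Big)^{-1}\le\rho_n^2\le16(n+1)\sum_{j>n}\sigma_j^2.
\end{equation}
Both sides are of order $n\sigma_{n+1}^2$, and Theorem~\ref{thm:order} gives the expectation. Since $\rho_n$ decays at least exponentially, $L_n$ does not tend to zero.
\end{proof}

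\begin{proof}[\bf Proof of Corollary~\ref{cor:optimal}]
Theorem~\ref{thm:order} gives $\IE[\cR_n]\le C\rho_{n-1}$. So \eqref{eq:simple} with $k=n-1$ and $l=\lfloor n/2\rfloor$ shows that the two conditions are sufficient.

Conversely, assume $\IE[\cR_n]\preccurlyeq\sigma_{n+1}$, so that $\rho_n\preccurlyeq\sigma_{n+1}$. Let $M_n=\sum_{j\le n}\sigma_j^{-2}$. By \eqref{eq:sandwich}, there is $K$ such that $n\sigma_n^{-2}\le KM_n$ for all $n$. Then $M_{n-1}\ge(1-K/n)M_n$, and hence $M_{2n}\preccurlyeq M_n$. It follows that $n\sigma_{2n}^{-2}\preccurlyeq M_n\le n\sigma_n^{-2}$, which is the first condition. Lemma~\ref{lem:rough}(b) gives $\rho_n^{-2}\le\sigma_1^{-2}+(n+1)/\sum_{j>n}\sigma_j^2$. Since $\rho_n\to0$, this yields the second condition.
\end{proof}

\section{Comparison with earlier bounds}\label{sec:comparison}

\noindent
Up to constants, the upper bound of \cite[Section~3]{GLTV26} for the typical radius of a section of an ellipsoid is the minimum over $k\le n$ of
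\begin{equation}\label{eq:GLTVup}
\sqrt{\frac n{n-k+1}}\;\sigma_{k+1}+\frac{\sqrt n}{n-k+1}\Big(\sum_{j>k}\sigma_j^2\Big)^{1/2}.
\end{equation}
The bound of \cite{HMT11} has the same form. The two lower bounds of \cite{GLTV26} are
\begin{equation}\label{eq:GLTVlow}
\Big(\frac1n\sum_{j\le n+1}\sigma_j^{-2}\Big)^{-1/2}\qquad\text{and}\qquad\min\Big\{\sigma_1,\Big(\frac1n\sum_{j>k}\sigma_j^2\Big)^{1/2}\Big\},
\end{equation}
where $k$ must satisfy $\sum_{j>k}\sigma_j^2\ge64n\sigma_{k+1}^2$. We show that neither side is sharp in general.

First, let $n\ge2$ and $\sigma_j^2=n+2-j$ for $j\le n+1$, with no further semi-axes. Then \eqref{eq:GLTVup} is at least $\sqrt n$ for every $k$. For $\theta=\ln(n+1)-1$, however, we have $d(\theta)\le n$ and thus $\rho_n^{-2}\ge\theta/(2n)$. Together with \eqref{eq:sandwich}, this shows that the typical radius is of order $\sqrt{n/\ln n}$.

Second, take $n$ semi-axes of length $n^2$, followed by $n^2$ semi-axes of length $1$. Both expressions in \eqref{eq:GLTVlow} are at most $\sqrt n$. The vector with entries $1$ on the first block and $n^{-2}$ on the second block shows that $\rho_n^2\ge n^3/2$. By \eqref{eq:sandwich}, the typical radius is of order $n^{3/2}$.

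A third example shows that the rate $\sqrt{L_n}$ in Theorem~\ref{thm:exact} is attained. Let $m=2n$ with $n\ge3$, let $\sigma_2=\dots=\sigma_m=1$, and let $\sigma_1\to\infty$. In the limit, $\cR_n^{-2}$ is the squared distance from the first unit vector to the random subspace. It has the distribution $\mathrm{Beta}(n/2,n/2)$, with fluctuations of order $n^{-1/2}$. For $1\le k\le n$, formula \eqref{eq:primal} gives
\[
\rho_k^{-2}=\sin^2\Big(\arcsin\sqrt{(k+\tfrac12)/m}-\arcsin\sqrt{1/m}\Big),
\]
so that $L_n$ is of order $1/n$.

In some respects the earlier results remain stronger. Our constants $c$ and $C$ are not explicit. Our lower tail bound is polynomial, while the lower bounds of \cite{HKNPU,GLTV26} can hold with probability exponentially close to one. We also bound the error of the optimal algorithm, whereas \cite{HKNPU} proves \eqref{eq:old} for a specific least squares estimator.

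\begin{thebibliography}{99}

\bibitem{BSS12}
J.~Batson, D.~A. Spielman and N.~Srivastava, Twice-Ramanujan sparsifiers, \emph{SIAM J. Comput.} 41 (2012).

\bibitem{BCN12}
S.~Belinschi, B.~Collins and I.~Nechita, Eigenvectors and eigenvalues in a random subspace of a tensor product, \emph{Invent. Math.} 190 (2012).

\bibitem{CD05}
Z.~Chen and J.~J. Dongarra, Condition numbers of Gaussian random matrices, \emph{SIAM J. Matrix Anal. Appl.} 27 (2005).

\bibitem{CM14}
B.~Collins and C.~Male, The strong asymptotic freeness of Haar and deterministic matrices, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014).

\bibitem{GM97}
A.~Giannopoulos and V.~D. Milman, On the diameter of proportional sections of a symmetric convex body, \emph{Int. Math. Res. Not.} (1997).

\bibitem{GMT05}
A.~Giannopoulos, V.~D. Milman and A.~Tsolomitis, Asymptotic formulas for the diameter of sections of symmetric convex bodies, \emph{J. Funct. Anal.} 223 (2005).

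\bibitem{Go88}
Y.~Gordon, On Milman's inequality and random subspaces which escape through a mesh in $\IR^n$, in: \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1317, Springer, 1988.

\bibitem{GLTV26}
O.~Gu\'edon, A.~E. Litvak, K.~Tatarko and B.-H. Vritsiou, On random diameters of convex bodies, arXiv:2609.24131, 2026.

\bibitem{HMT11}
N.~Halko, P.-G. Martinsson and J.~A. Tropp, Finding structure with randomness: probabilistic algorithms for constructing approximate matrix decompositions, \emph{SIAM Rev.} 53 (2011); arXiv:0909.4061.

\bibitem{HKNPU}
A.~Hinrichs, D.~Krieg, E.~Novak, J.~Prochno and M.~Ullrich, Random sections of ellipsoids and the power of random information, \emph{Trans. Amer. Math. Soc.} 374 (2021); arXiv:1901.06639.

\bibitem{HPS23}
A.~Hinrichs, J.~Prochno and M.~Sonnleitner, Random sections of $\ell_p$-ellipsoids, optimal recovery and Gelfand numbers of diagonal operators, \emph{J. Approx. Theory} 293 (2023); arXiv:2109.14504.

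\bibitem{Mo26}
J.~Mourtada, Quantitative characterization of Gaussian small ball probabilities, arXiv:2611.17071, 2026.

\bibitem{NW08}
E.~Novak and H.~Wo\'zniakowski, \emph{Tractability of Multivariate Problems. Volume I: Linear Information}, European Mathematical Society, 2008.

\bibitem{Ra20}
M.~Ravichandran, Principal submatrices, restricted invertibility, and a quantitative Gauss--Lucas theorem, \emph{Int. Math. Res. Not.} (2020).

\bibitem{SST06}
A.~Sankar, D.~A. Spielman and S.-H. Teng, Smoothed analysis of the condition numbers and growth factors of matrices, \emph{SIAM J. Matrix Anal. Appl.} 28 (2006).

\bibitem{SV13}
N.~Srivastava and R.~Vershynin, Covariance estimation for distributions with $2+\eps$ moments, \emph{Ann. Probab.} 41 (2013).

\bibitem{TOH15}
C.~Thrampoulidis, S.~Oymak and B.~Hassibi, Regularized linear regression: a precise analysis of the estimation error, in: \emph{Proceedings of the 28th Conference on Learning Theory}, 2015.

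\bibitem{WC15}
R.~Witten and E.~Cand\`es, Randomized algorithms for low-rank matrix factorizations: sharp performance bounds, \emph{Algorithmica} 72 (2015).

\end{thebibliography}

\end{document}
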